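\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Conj}[The]{Conjecture}
\newtheorem{Not}[The]{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle\langle}
\newcommand{\ra}{\rangle\rangle}
\begin{document}

\begin{center}
{\Large\bf SKT Metrics and the Degeneration Page\\[1ex] of the Fr\"olicher Spectral Sequence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici conjectured that the Fr\"olicher spectral sequence of a compact complex manifold with an SKT metric degenerates at $E_2$, and proved this degeneration under smallness assumptions on the torsion. Counterexamples have since been found in high dimensions. We settle the question in every dimension. In dimension $3$ the conjecture is true, with no assumption on the torsion. In every dimension $n\geq 4$ there is a compact SKT manifold with $d_{n-1}\neq 0$, and no later differential can be non-zero on any compact complex $n$-fold. We also show that Popovici's condition $\ker\Delta''\subset\ker\,[\tau,\,\tau^\star]$ implies the $\partial\db$-lemma, hence degeneration at $E_1$, and that it holds on some non-K\"ahler manifolds.}

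\section{Introduction}\label{section:introd}

Let $X$ be a compact connected complex manifold of dimension $n$. Its Fr\"olicher spectral sequence $(E_r,\,d_r)$ leads from the Dolbeault cohomology to the De Rham cohomology. It degenerates at $E_1$ if $X$ is K\"ahler or if $n\leq 2$, and it always degenerates at $E_n$. One would like to know how much of the K\"ahler conclusion survives when $X$ only carries an {\bf SKT metric}, that is, a Hermitian metric $\omega$ with $\partial\db\omega=0$. Popovici proposed the following answer in [Pop16] and [Pop17].

\begin{Conj}\label{Conj:SKT} The existence of an SKT metric on $X$ implies $E_2(X)=E_\infty(X)$.
\end{Conj}

He proved it in [Pop16] for SKT metrics whose torsion is small compared with a spectral gap. The main theorem of [Pop17] gives $E_2=E_\infty$ for Hermitian metrics whose torsion operator $\tau=[\Lambda,\,\partial\omega\wedge\cdot]$ satisfies
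\begin{equation}\label{eqn:torsion}
\ker\Delta''\subset\ker\,[\tau,\,\tau^\star]\qquad\mbox{in all degrees } k\in\{1,\dots,n\}.
\end{equation}

The conjecture is now known to fail in high dimensions. Latorre, Ugarte and Villacampa [LUV22] observed that Pittie's complex structure on $SO(9)$, of complex dimension $18$, is a counterexample. For every $r\geq 2$, Kasuya and Stelzig [KS23] constructed SKT nilmanifolds with $d_r\neq 0$. These are torus bundles over the $(4r-2)$-dimensional examples of Bigalke and Rollenske [BR14]. In dimension $3$, the conjecture has been checked on special classes, such as nilmanifolds with invariant complex structures [COUV16] and complex structures on $S^6$ [PU26]. We prove it for all threefolds.

\begin{The}\label{The:main1} Let $X$ be a compact complex manifold with $\dim_\C X=3$. If $X$ carries an SKT metric, its Fr\"olicher spectral sequence {\bf degenerates at $E_2$}.
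\end{The}

From dimension $4$ onwards, an SKT metric gives no bound on the degeneration page beyond the one that holds on all manifolds.

\begin{The}\label{The:main2} For every $n\geq 4$, there is a compact complex manifold $X$ with $\dim_\C X=n$ that carries an SKT metric and on which the differential
$$d_{n-1}:E_{n-1}^{0,\,n-1}\longrightarrow E_{n-1}^{n-1,\,1}$$
is {\bf non-zero}. One can take for $X$ a principal torus bundle over a projective surface.
\end{The}

\begin{Cor}\label{Cor:pages} Let $N(n)$ be the least $r\geq 1$ such that $E_r=E_\infty$ on all compact SKT manifolds of dimension $n$. Then
$$N(1)=N(2)=1,\qquad N(3)=2,\qquad N(n)=n\quad\mbox{for all } n\geq 4.$$
In particular, Conjecture \ref{Conj:SKT} holds in dimension $n$ if and only if $n\leq 3$.
\end{Cor}

To our knowledge, Theorem \ref{The:main2} is new even without the metric. For $n\geq 4$, it answers Stelzig's question on the last page that can carry a non-zero differential in dimension $n$ [Ste22, Problem 11.3]. It also provides the examples in bidegree $(0,\,n-1)$ requested in [Ste22, Problem 11.2]. We do not treat the bidegree $(0,\,n-2)$ of that problem.

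Finally, we strengthen the conclusion of the main theorem of [Pop17] in all dimensions, and answer the question, left open there, of whether (\ref{eqn:torsion}) can hold on a non-K\"ahler manifold.

\begin{The}\label{The:main3} $(i)$ A compact Hermitian manifold satisfying (\ref{eqn:torsion}) satisfies the {\bf $\partial\db$-lemma}. In particular, $E_1=E_\infty$.

$(ii)$ There is a compact non-K\"ahler threefold on which every Hermitian metric satisfies (\ref{eqn:torsion}).
\end{The}

The proof of Theorem \ref{The:main1} starts from an inequality of Hodge index type for the twisted differential $d+i\partial\omega\wedge\cdot$. This inequality is essentially a special case of Cavalcanti's Hodge theory of SKT manifolds [Cav20], and we give a direct proof in $\S$\ref{section:index}. Passing from the twisted complex to the Fr\"olicher spectral sequence meets an obstruction coming from holomorphic $1$-forms, which we remove in $\S$\ref{section:threefolds}.

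Theorem \ref{The:main2} is proved in $\S$\ref{section:examples}. Like [BR14], we build a long differential from a chain of relations on a torus bundle. Like [KS23], we use the freedom in the fibre directions to obtain the SKT condition. The dimension is kept minimal by working over a surface of large irregularity, where the SKT condition is a single numerical equation, and by making every fibre direction contribute to the chain. Theorem \ref{The:main3} is proved in $\S$\ref{section:torsion}.

\begin{Not}{\rm All manifolds are connected. We write $C^\infty_{p,\,q}$ for the space of smooth $(p,\,q)$-forms on $X$ and put $F^p:=\bigoplus_{p'\geq p,\,q}C^\infty_{p',\,q}$. We denote by $d_r^{p,\,q}$ the differential $d_r$ acting on $E_r^{p,\,q}$. Integrals are over $X$ unless otherwise indicated.}
\end{Not}

\section{The differentials in the Fr\"olicher spectral sequence}\label{section:differentials}

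A class in $E_r^{p,\,q}$ is represented by a $(p+q)$-form $\alpha\in F^p$ such that $d\alpha\in F^{p+r}$, and $d_r[\alpha]=[d\alpha]$. The class $[\alpha]$ vanishes if and only if $\alpha\in F^{p+1}+dF^{p-r+1}$.

Serre duality persists on every page (see [Mil20], [PSU21]): the pairing
\begin{equation}\label{eqn:Serre}
E_r^{p,\,q}\times E_r^{n-p,\,n-q}\longrightarrow\C,\qquad([\alpha],\,[\alpha'])\longmapsto\int\alpha\wedge\alpha',
\end{equation}
is well defined and non-degenerate. By the Stokes formula, $d_r^{p,\,q}$ and $d_r^{n-p-r,\,n-q+r-1}$ are transposes of each other up to sign. The following consequences are well known.

\begin{Lem}\label{Lem:reduction} One always has $E_n=E_\infty$. If $n=3$, then $E_2=E_\infty$ if and only if $d_2^{0,\,1}=0$ and $d_2^{0,\,2}=0$.
\end{Lem}

\noindent{\it Proof.} An exact $(n,\,0)$-form $\eta$ satisfies $\int\eta\wedge\bar\eta=0$, so $\eta=0$. Hence all differentials with target in bidegree $(n,\,0)$ vanish, and so do their transposes. This disposes of $d_n^{0,\,n-1}$ and $d_n^{0,\,n}$, which are the only $d_r^{p,\,q}$ with $r\geq n$ that the bidegrees allow. If $n=3$, it also disposes of $d_2^{1,\,1}$ and $d_2^{0,\,3}$. The remaining differentials on $E_2$ are $d_2^{0,\,1}$, $d_2^{0,\,2}$ and their transposes. \hfill$\Box$

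\vspace{2ex}

We will use the following identity several times. If $u,v$ are $\partial\db$-closed $(1,\,0)$-forms, then
\begin{equation}\label{eqn:ddbar}
\partial\db(u\wedge\bar v)=\db u\wedge\partial\bar v-\partial u\wedge\db\bar v.
\end{equation}

\section{An index inequality on SKT threefolds}\label{section:index}

In this section and the next, $X$ is a compact complex threefold and $\omega$ is an SKT metric on $X$.

\subsection{The twisted differential}

On forms of mixed degree, consider the operator
$$D:=d+i\,\partial\omega\wedge\cdot.$$
It reverses the parity of the degree, and $D^2=0$ because $\omega$ is SKT.

For a $k$-form $\varphi$, put $\varphi^t:=(-1)^{k(k-1)/2}\varphi$, so that $(\varphi\wedge\psi)^t=\psi^t\wedge\varphi^t$. We define a pointwise sesquilinear form $h$ and its integral by
$$h(\varphi,\,\psi)\,\frac{\omega^3}{3!}:=-i\,\big[e^{-i\omega}\wedge\varphi^t\wedge\bar\psi\big]_6,\qquad\la\varphi,\,\psi\ra:=\int h(\varphi,\,\psi)\,\frac{\omega^3}{3!},$$
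where $[\,\cdot\,]_6$ is the component of degree $6$. Forms of opposite parities are orthogonal. Consider the vector bundles
$$W_0:=\bigoplus_p\Lambda^{p,\,0}T^\star X\quad\subset\quad W:=\bigoplus_p\big(\Lambda^{p,\,0}T^\star X\oplus\Lambda^{p,\,1}T^\star X\big).$$
Note that $D$ maps $C^\infty(W_0)$ into $C^\infty(W)$.

\begin{Lem}\label{Lem:signature} The form $h$ is Hermitian. It is {\bf positive definite} on $W_0$ and {\bf negative definite} on the $h$-orthogonal complement $W_1$ of $W_0$ in $W$.
\end{Lem}

\noindent{\it Proof.} At a given point, write $\omega=\omega_1+\omega_2+\omega_3$ with $\omega_j=i\,e_j\wedge\bar e_j$. Let $\Lambda_j$ be the exterior algebra on $e_j,\bar e_j$, and define $h_j$ on $\Lambda_j$ by
$$h_j(\varphi,\,\psi)\,\omega_j=i\,\big[(1-i\omega_j)\wedge\varphi^t\wedge\bar\psi\big]_2.$$
Direct computation shows that $1,\ e_j,\ \bar e_j,\ \omega_j+i$ is an orthogonal basis for $h_j$, with respective squares $1,\,1,\,-1,\,-1$.

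Let $\varphi_j,\psi_j\in\Lambda_j$ be forms of pure parity. Only even products $\varphi_j^t\wedge\bar\psi_j$ contribute to the top degree, and even forms are central. Since $i^3=-i$, we get
$$h(\varphi_1\wedge\varphi_2\wedge\varphi_3,\ \psi_1\wedge\psi_2\wedge\psi_3)=\prod_jh_j(\varphi_j,\,\psi_j).$$
So the products of the above basis vectors form an orthogonal basis for $h$. Those with no factor of the form $\bar e_j$ or $\omega_j+i$ span $W_0$. Those with exactly one such factor span $W_1$. \hfill$\Box$

\begin{Lem}\label{Lem:skew} For all smooth forms $\varphi,\psi$, we have $\la D\varphi,\,\psi\ra=-\la\varphi,\,D\psi\ra$.
\end{Lem}

\noindent{\it Proof.} If $\varphi$ has degree $k$, then $(D\varphi)^t=(-1)^k(d\varphi^t-i\,\partial\omega\wedge\varphi^t)$. Also, $\overline{D\psi}=d\bar\psi-i\,\db\omega\wedge\bar\psi$. Therefore
$$d\big(e^{-i\omega}\wedge\varphi^t\wedge\bar\psi\big)=(-1)^k\,e^{-i\omega}\wedge\big((D\varphi)^t\wedge\bar\psi+\varphi^t\wedge\overline{D\psi}\big),$$
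and the Stokes formula applies. \hfill$\Box$

\vspace{2ex}

Let $K:=\{u\in C^\infty(W_0)\,\mid\,Du=0\}$.

\begin{Prop}[cf. {[Cav20]}]\label{Prop:index} Let $\chi\in C^\infty(W)$ satisfy $D\chi=0$ and $\la\chi,\,u\ra=0$ for all $u\in K$. Then $\la\chi,\,\chi\ra\leq 0$. If equality holds, then $\chi=Du$ for some $u\in C^\infty(W_0)$.
\end{Prop}

\noindent{\it Proof.} Let $\Pi:W\to W_0$ be the $h$-orthogonal projection, and let $P:=\Pi D$ act on $C^\infty(W_0)$. By Lemmas \ref{Lem:signature} and \ref{Lem:skew}, $P$ is formally skew-adjoint for the positive definite product $\la\,\,,\,\ra$ on $C^\infty(W_0)$.

The operator $P$ is elliptic. Indeed, let $\xi\neq0$ be a real covector and let $u\in W_0$ satisfy $\Pi(\xi\wedge u)=0$. Then $\xi\wedge u\in W_1$, while $h(\xi\wedge u,\,\xi\wedge u)=0$ because $\xi\wedge\xi=0$. So $\xi\wedge u=0$. In particular $\xi^{0,\,1}\wedge u=0$, which forces $u=0$.

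Similarly, if $Pu=0$, then $Du$ is a section of $W_1$ with $\la Du,\,Du\ra=-\la u,\,D^2u\ra=0$, so $Du=0$. Thus $\ker P=K$.

By hypothesis $\Pi\chi$ is orthogonal to $\ker P$, so $\Pi\chi=Pu$ for some $u\in C^\infty(W_0)$. Then $\chi-Du$ is a section of $W_1$. By Lemma \ref{Lem:skew},
$$\la\chi,\,\chi\ra=\la\chi-Du,\ \chi-Du\ra.$$
Both assertions now follow from Lemma \ref{Lem:signature}. \hfill$\Box$

\vspace{2ex}

If $\chi$ is even (resp. odd), we can of course take $u$ odd (resp. even).

\subsection{Consequences in bidegrees $(2,\,1)$ and $(3,\,1)$}

Separating degrees, we see that the even elements of $K$ are the forms
\begin{equation}\label{eqn:Keven}
c+\rho,\qquad\mbox{with } c\in\C,\quad\rho\in C^\infty_{2,\,0},\quad d\rho+ic\,\partial\omega=0,
\end{equation}
and that its odd elements are the forms
\begin{equation}\label{eqn:Kodd}
x+\Omega,\qquad\mbox{with } x\in C^\infty_{1,\,0},\quad\Omega\in C^\infty_{3,\,0},\quad dx=0,\quad d\Omega+i\,\partial\omega\wedge x=0.
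\end{equation}
Let $V$ be the space of the closed holomorphic $1$-forms $x$ that occur in (\ref{eqn:Kodd}).

\begin{Lem}\label{Lem:21} Let $\eta$ be a $d$-closed $(2,\,1)$-form such that
$$\int\eta\wedge\bar\eta=0\qquad\mbox{and}\qquad\int\eta\wedge\omega\wedge\bar x=0\quad\mbox{for all } x\in V.$$
Then $\eta=c\,\partial\omega+d\rho$ for some $c\in\C$ and some $\rho\in C^\infty_{2,\,0}$.
\end{Lem}

\noindent{\it Proof.} For bidegree reasons, $D\eta=0$ and $\la\eta,\,x+\Omega\ra=\int\eta\wedge\omega\wedge\bar x$. Also, $\la\eta,\,\eta\ra=i\int\eta\wedge\bar\eta$. Proposition \ref{Prop:index} gives a function $f$ and a $(2,\,0)$-form $\rho$ such that
$$\eta=D(f+\rho)=df+(d\rho+if\,\partial\omega).$$
The component of degree $1$ shows that $f$ is constant. \hfill$\Box$

\begin{Lem}\label{Lem:31} Let $\gamma$ be a $3$-form such that $d\gamma\in C^\infty_{3,\,1}$. Then $d\gamma=\partial\omega\wedge y+d\Omega$ for some $d$-closed $(1,\,0)$-form $y$ and some $\Omega\in C^\infty_{3,\,0}$.
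\end{Lem}

\noindent{\it Proof.} The form $\chi:=d\gamma$ satisfies $D\chi=0$ and $\la\chi,\,\chi\ra=0$ for degree reasons. For $c+\rho$ as in (\ref{eqn:Keven}), we have $\la\chi,\,c+\rho\ra=-i\int\chi\wedge\bar\rho$. If $c=0$, this vanishes because $\bar\rho$ is closed. If $c\neq 0$, the form $\Theta:=\bar\rho-i\bar c\,\omega-(\bar c/c)\,\rho$ is closed and $\chi\wedge\bar\rho=\chi\wedge\Theta$, so the integral vanishes again.

Proposition \ref{Prop:index} gives $\chi=D(x+\Omega)=dx+(d\Omega+i\,\partial\omega\wedge x)$ with $x\in C^\infty_{1,\,0}$ and $\Omega\in C^\infty_{3,\,0}$. Hence $dx=0$, and we take $y=ix$. \hfill$\Box$

\section{Degeneration at $E_2$ in dimension three}\label{section:threefolds}

In this section, we prove Theorem \ref{The:main1}. Recall that $\int\eta\wedge\bar\eta\wedge\omega>0$ for every non-zero $(2,\,0)$-form $\eta$. Since $\omega$ is SKT, it follows that
\begin{equation}\label{eqn:positivity}
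\eta\in C^\infty_{2,\,0}\quad\mbox{and}\quad\eta\wedge\bar\eta\in\mbox{Im}\,\partial\db\quad\Longrightarrow\quad\eta=0.
\end{equation}

\subsection{The differential $d_2^{0,\,1}$}

\begin{Lem}\label{Lem:01} Every $d$-exact $(2,\,0)$-form on $X$ vanishes. In particular, $d_2^{0,\,1}=0$.
\end{Lem}

\noindent{\it Proof.} Let $\eta=d(u+\bar v)$ be of type $(2,\,0)$, with $u,v\in C^\infty_{1,\,0}$. Then $\partial u=\eta$, $\partial v=0$, $\partial\bar v=-\db u$ and $\db v=-\partial\bar u$. So $u$ and $v$ are $\partial\db$-closed, and (\ref{eqn:ddbar}) yields $\partial\db(v\wedge\bar v-u\wedge\bar u)=\eta\wedge\bar\eta$. We conclude by (\ref{eqn:positivity}). \hfill$\Box$

\subsection{The holomorphic $1$-forms in $V$}

In order to apply Lemma \ref{Lem:21}, we need to control the space $V$. We begin with a variant of the Castelnuovo--de Franchis argument, which does not use the metric.

\begin{Lem}\label{Lem:descent} Let $x\neq0$ be a closed holomorphic $1$-form on a compact complex manifold $X$, and let $w$ be a smooth $(1,\,0)$-form such that $dw=\bar x\wedge x$. Then $x\wedge w$ does not vanish identically.
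\end{Lem}

\noindent{\it Proof.} Suppose that $x\wedge w=0$. Outside the zero set of $x$, we can write $w=gx$. The equation $dg\wedge x=\bar x\wedge x$ gives $\db g=\bar x$ and $\partial g=\phi\,x$ for some function $\phi$.

On a small ball, write $x=dz$ with $z$ holomorphic. The $(1,\,0)$-form $w-\bar z\,x$ is $\db$-closed, hence holomorphic. So $g-\bar z$ is meromorphic, and $d(g-\bar z)=\phi\,x$. Therefore $\phi$ is a meromorphic function on $X$, and $d\phi\wedge x=0$.

If $\phi$ is constant, then $g-\bar z-\phi z$ is constant on each such ball. So $g$ extends to a smooth function on $X$ with $\partial\db g=0$. It is then constant, which contradicts $\db g=\bar x$.

If $\phi$ is not constant, we resolve its indeterminacies and take the Stein factorisation. This gives a modification $X'\to X$ and a holomorphic map $\pi:X'\to C$, with connected fibres, onto a compact Riemann surface. Over the set $C^\circ$ of regular values, the pull-backs to $X'$ of $x$, $w$, $dx=0$ and $dw=\bar x\wedge x$ are annihilated by contraction with $\ker d\pi$. So $x$ and $w$ descend to forms $x_C$ and $w_C$ on $C^\circ$, with $x_C$ holomorphic and $dw_C=\bar x_C\wedge x_C$.

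Over a critical value, choose a holomorphic disc in $X'$ on which $\pi$ reads $s\mapsto s^k$. By Laurent expansion, a holomorphic $1$-form on a punctured disc extends holomorphically whenever its pull-back under $s\mapsto s^k$ does. We apply this first to $x_C$, and then to $w_C-\bar z_C\,x_C$, where $dz_C=x_C$. It follows that $x_C$ and $w_C$ extend smoothly to $C$. Hence $\int_C\bar x_C\wedge x_C=\int_Cdw_C=0$, which contradicts $x\neq0$. \hfill$\Box$

\vspace{2ex}

The main step in the proof of Theorem \ref{The:main1} is the following

\begin{Prop}\label{Prop:V} For every $x\in V$, there is $\rho\in C^\infty_{2,\,0}$ such that $\partial\omega\wedge\bar x=d\rho\wedge\bar x$.
\end{Prop}

\noindent{\it Proof.} We may assume that $x\neq0$ and that $\partial\omega\notin dC^\infty_{2,\,0}$. By (\ref{eqn:Keven}), the even elements of $K$ are then closed holomorphic $2$-forms.

\vspace{1ex}

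$\bullet$ {\bf Step 1: $\bar x\wedge x$ has a primitive of type $(1,\,0)$.} Choose $\Omega$ as in (\ref{eqn:Kodd}). After subtracting a holomorphic $3$-form, we may assume that $\int\Omega\wedge\overline{\Omega_0}=0$ for all holomorphic $3$-forms $\Omega_0$. Put
$$\chi:=\bar x\wedge(x+\Omega)\in C^\infty(W).$$
Then $D\chi=-\bar x\wedge D(x+\Omega)=0$. Also, $\chi^t\wedge\bar\chi=0$ because $(x-\Omega)\wedge x=0$. For a holomorphic $2$-form $\rho$, we have $\la\chi,\,\rho\ra=i\int\Omega\wedge\overline{x\wedge\rho}=0$. By Proposition \ref{Prop:index}, $\chi=D(w+\Omega')$ with $w\in C^\infty_{1,\,0}$ and $\Omega'\in C^\infty_{3,\,0}$. This means that
\begin{equation}\label{eqn:w}
dw=\bar x\wedge x,\qquad\bar x\wedge\Omega=d\Omega'+i\,\partial\omega\wedge w.
\end{equation}

$\bullet$ {\bf Step 2: $x\wedge x'=0$ for all $x'\in V$.} By Step 1 applied to $x'$, there is $w'\in C^\infty_{1,\,0}$ with $dw'=\bar x'\wedge x'$. Identity (\ref{eqn:ddbar}) gives
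$$\partial\db(w\wedge\bar w')=\bar x\wedge x\wedge x'\wedge\bar x'=(x\wedge x')\wedge\overline{(x\wedge x')},$$
and we conclude by (\ref{eqn:positivity}).

\vspace{1ex}

$\bullet$ {\bf Step 3: comparison with $\partial\omega$.} The $(2,\,1)$-form $\eta_0:=w\wedge\bar x\wedge x$ is closed, and $\eta_0\wedge\bar\eta_0=0$. By Step 2, $\eta_0\wedge\bar x'=0$ for all $x'\in V$. Lemma \ref{Lem:21} therefore gives
$$\eta_0=c\,\partial\omega+d\rho_0,\qquad c\in\C,\quad\rho_0\in C^\infty_{2,\,0}.$$
If $c\neq0$, we multiply this identity by $\bar x$ and obtain the proposition with $\rho=-\rho_0/c$.

\vspace{1ex}

$\bullet$ {\bf Step 4: $c\neq0$.} Suppose that $d\rho_0=w\wedge\bar x\wedge x$. Then $w\wedge d\rho_0=0$. Also, $w\wedge\rho_0\wedge d\bar\rho_0=0$, since this form contains the factor $w\wedge\rho_0\wedge x$ of type $(4,\,0)$. Hence
$$\int\bar x\wedge x\wedge\rho_0\wedge\bar\rho_0=\int dw\wedge\rho_0\wedge\bar\rho_0=\int w\wedge d(\rho_0\wedge\bar\rho_0)=0.$$
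So the $(3,\,0)$-form $x\wedge\rho_0$ vanishes. Since $d\bar w=x\wedge\bar x$, it follows that
$$\int\eta_0\wedge\bar w\wedge\omega=-\int\rho_0\wedge d(\bar w\wedge\omega)=\int\rho_0\wedge\bar w\wedge\db\omega.$$
The conjugate of the second identity in (\ref{eqn:w}) reads $\bar w\wedge\db\omega=i\,d\overline{\Omega'}-i\,x\wedge\overline\Omega$. Using $x\wedge\rho_0=0$ again, we get
$$\int\eta_0\wedge\bar w\wedge\omega=i\int\rho_0\wedge d\overline{\Omega'}=-i\int\eta_0\wedge\overline{\Omega'}=0,$$
the last integrand being of type $(2,\,4)$. Now $\eta_0\wedge\bar w=(x\wedge w)\wedge\overline{(x\wedge w)}$, so $x\wedge w=0$. This contradicts Lemma \ref{Lem:descent}. \hfill$\Box$

\subsection{The differential $d_2^{0,\,2}$}

\noindent{\bf Proof of Theorem \ref{The:main1}.} By Lemmas \ref{Lem:reduction} and \ref{Lem:01}, it remains to show that $d_2^{0,\,2}=0$. Represent a class in $E_2^{0,\,2}$ by a form $\beta=\beta^{0,\,2}+\beta^{1,\,1}$ with $d\beta\in C^\infty_{2,\,1}$. By the duality (\ref{eqn:Serre}), it suffices to prove that
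$$I:=\int d\beta\wedge\gamma=0$$
for every $3$-form $\gamma\in F^1$ with $d\gamma\in C^\infty_{3,\,1}$.

We first check that Lemma \ref{Lem:21} applies to $d\beta$. Clearly, $\int d\beta\wedge d\bar\beta=0$. Let $x\in V$, and let $\rho$ be given by Proposition \ref{Prop:V}. Since $\beta\wedge\db\omega\wedge\bar x=0$ for bidegree reasons, we have
$$\int d\beta\wedge\omega\wedge\bar x=-\int\beta\wedge\partial\omega\wedge\bar x=-\int\beta\wedge d\rho\wedge\bar x=\int d\beta\wedge\rho\wedge\bar x=0,$$
the last integrand being of type $(4,\,2)$. Lemmas \ref{Lem:21} and \ref{Lem:31} now give
$$d\beta=c\,\partial\omega+d\rho_1,\qquad d\gamma=\partial\omega\wedge y+d\Omega,$$
with $c\in\C$, $\rho_1\in C^\infty_{2,\,0}$, $\Omega\in C^\infty_{3,\,0}$ and $y$ a closed $(1,\,0)$-form.

If $c=0$, then $I=-\int\rho_1\wedge d\gamma=0$ for bidegree reasons. Suppose that $c\neq0$. Since $\int\beta\wedge d\Omega=-\int d\beta\wedge\Omega=0$, we get
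\begin{align*}
-c\,I&=c\int\beta\wedge d\gamma=\int\beta\wedge c\,\partial\omega\wedge y=\int\beta\wedge(d\beta-d\rho_1)\wedge y\\
&=\frac12\int d(\beta\wedge\beta\wedge y)+\int d\beta\wedge\rho_1\wedge y.
\end{align*}
The first integral on the last line vanishes by the Stokes formula, and the second for bidegree reasons. So $I=0$. \hfill$\Box$

\section{SKT manifolds with $d_{n-1}\neq0$}\label{section:examples}

In this section, we prove Theorem \ref{The:main2}. Fix $n\geq4$, and put $\ell:=n-4$ and $g:=2\ell+6$. The index $j$ runs over the set $J:=\{0,1,\dots,\ell,\infty\}$, which has $n-2$ elements.

\subsection{The base surface}

Let $Y:=(\C/\Z[i])^g$. We name the differentials of its $g$ standard coordinates
$$x,\quad m,\quad v,\quad v',\quad y_0,\dots,y_\ell,\quad z_0,\dots,z_\ell,$$
and denote this set of $(1,\,0)$-forms by ${\cal B}$. The K\"ahler form $\theta:=\sum_{a\in{\cal B}}i\,a\wedge\bar a$ is integral. Let $S\subset Y$ be a smooth surface cut out by $g-2$ general members of a very ample linear system of class $3\theta$. By the Lefschetz hyperplane theorem, ${\cal B}\cup\overline{\cal B}$ is a basis of $H:=H^1(S,\,\C)$.

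For a constant $2$-form $\alpha$ on $Y$, define $T_\alpha\in\mbox{End}(H)$ by the identity of constant forms
$$\alpha\wedge u\wedge\theta^{g-2}=T_\alpha u\wedge\theta^{g-1}\qquad\mbox{on } Y.$$
Pairing with $H$ and using Poincar\'e duality on $S$, we get
\begin{equation}\label{eqn:T}
\alpha\wedge u=\theta\wedge T_\alpha u\quad\mbox{in } H^3(S,\,\C),\qquad\mbox{for all } u\in H.
\end{equation}

Put $\kappa:=-i(g-1)$. For distinct $a,b\in{\cal B}$, expanding the powers of $\theta$ gives the following table. All basis vectors that are not listed are sent to $0$.
$$\begin{array}{l|l}
\alpha & T_\alpha\\ \hline
\kappa\,a\wedge\bar b & b\mapsto a,\quad\bar a\mapsto\bar b\\
\kappa\,a\wedge b & \bar b\mapsto-a,\quad\bar a\mapsto b\\
\pi_a:=\theta+\kappa\,a\wedge\bar a & a\mapsto a,\quad\bar a\mapsto\bar a
\end{array}$$

Let $s>0$ be a small rational number. Put
$$\lambda:=1+is,\qquad\mu:=\frac{1+i}{\lambda},\qquad\mbox{so that}\qquad|\mu|^2=\frac1\lambda+\frac1{\bar\lambda}.$$
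We define the closed $2$-forms
\begin{align*}
\zeta_0&:=\kappa\,\big(z_0\wedge(\bar y_0+x)+y_\ell\wedge(\bar v+\bar v')+\mu\,m\wedge\bar y_\ell\big),\\
\zeta_j&:=\kappa\,\big(z_j\wedge\bar y_j+y_{j-1}\wedge\bar z_j\big)\qquad(1\leq j\leq\ell),\\
\zeta_\infty&:=\theta+is\,\big(\pi_{z_0}+\dots+\pi_{z_\ell}+\pi_v-\pi_{v'}\big).
\end{align*}
Let $a_j:=T_{\zeta_j}$, and let $b_j:=T_{\bar\zeta_j}$ be the conjugate operator, so that $b_ju=\overline{a_j\bar u}$. By the table, $a_0$ is the sum of the three operators
\begin{equation}\label{eqn:a0}
\begin{array}{l}
y_0\mapsto z_0,\qquad\bar x\mapsto-z_0,\qquad\bar z_0\mapsto\bar y_0+x;\\
v\mapsto y_\ell,\qquad v'\mapsto y_\ell,\qquad\bar y_\ell\mapsto\bar v+\bar v';\\
y_\ell\mapsto\mu\,m,\qquad\bar m\mapsto\mu\,\bar y_\ell.
\end{array}
\end{equation}
For $1\leq j\leq\ell$, we have
\begin{equation}\label{eqn:aj}
\begin{array}{ll}
a_j:\quad y_j\mapsto z_j\mapsto y_{j-1},\qquad&\bar y_{j-1}\mapsto\bar z_j\mapsto\bar y_j;\\
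b_j:\quad y_{j-1}\mapsto z_j\mapsto y_j,\qquad&\bar y_j\mapsto\bar z_j\mapsto\bar y_{j-1}.
\end{array}
\end{equation}
Finally, $a_\infty$ is diagonal. Its eigenvalue is $\lambda$ on $z_0,\dots,z_\ell,v$ and their conjugates, $\bar\lambda$ on $v'$ and $\bar v'$, and $1$ on the other basis vectors.

\subsection{The torus bundle and its SKT metric}

The forms $\zeta_j$ have coefficients in $\Q(i)$. So the real and imaginary parts of $N\zeta_j$ are integral for some integer $N>0$. Let $X\to S$ be the fibre product of $2(n-2)$ circle bundles with connections having these forms as curvatures. Combining the connection forms in pairs and dividing by $N$, we obtain invariant complex $1$-forms $w_j$ on $X$ such that
$$dw_j=\zeta_j,\qquad j\in J.$$
We declare the $w_j$ and the pull-backs of the $(1,\,0)$-forms of $S$ to be of type $(1,\,0)$. This almost complex structure is integrable because no $\zeta_j$ has a $(0,\,2)$-component. Thus $X$ is a compact complex manifold of dimension $n$, on which the structure torus acts holomorphically. We write $\zeta_j=\sigma_j+c_j$, where $\sigma_j=\partial w_j$ is of type $(2,\,0)$ and $c_j=\db w_j$ is of type $(1,\,1)$.

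\begin{Lem}\label{Lem:SKT} If $s$ is small enough, $X$ carries an SKT metric.
\end{Lem}

\noindent{\it Proof.} By (\ref{eqn:ddbar}), we have
$$i\partial\db(i\,w_j\wedge\bar w_j)=-R_j,\qquad\mbox{where}\quad R_j:=c_j\wedge\bar c_j-\sigma_j\wedge\bar\sigma_j.$$
For $j\neq\infty$, the form $c_j$ is non-zero and primitive on $Y$. The Hodge--Riemann relations then give $\int_SR_j<0$. On the other hand, $\int_SR_\infty\to\int_S\theta^2>0$ as $s\to0$.

So, for small $s$, there are constants $\nu_j>0$ such that $\int_S\sum_j\nu_jR_j=0$. By the $\partial\db$-lemma on the surface $S$, we have $\sum_j\nu_jR_j=i\partial\db\varphi$ for some real $(1,\,1)$-form $\varphi$ on $S$. For a large constant $C$, the form
$$\omega:=C\theta+\varphi+\sum_{j\in J}\nu_j\,i\,w_j\wedge\bar w_j$$
is positive definite and $\partial\db$-closed. \hfill$\Box$

\subsection{A finite-dimensional model}

Let $\Lambda_w$ be the exterior algebra on the $w_j$ and the $\bar w_j$. Consider the bigraded algebra
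$${\cal M}:=H^\bullet(S,\,\C)\otimes\Lambda_w,$$
with the differential $d=\partial+\db$ that vanishes on $H^\bullet(S,\,\C)$ and satisfies $dw_j=[\zeta_j]$, $d\bar w_j=[\bar\zeta_j]$. Models of this kind are classical (see [Tan94]). We recall the argument for the property that we need.

\begin{Lem}\label{Lem:model} From $E_1$ onwards, the spectral sequence of ${\cal M}$ is a direct summand of the Fr\"olicher spectral sequence of $X$.
\end{Lem}

\noindent{\it Proof.} Let $A$ be the algebra of smooth forms on $S$. The torus-invariant forms on $X$ make up the double complex $A\otimes\Lambda_w$. It is a direct summand of the double complex of $X$, by averaging.

Let $Z:=\ker\partial\subset A$. It contains the $\sigma_j$, the $c_j$ and their conjugates. As in [DGMS75], the $\partial\db$-lemma shows that the maps
$$A\longleftarrow Z\longrightarrow Z/\partial A=H^\bullet(S,\,\C)$$
are morphisms of bigraded bidifferential algebras that induce isomorphisms in $\db$-cohomology. They extend to morphisms of double complexes
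$$A\otimes\Lambda_w\longleftarrow Z\otimes\Lambda_w\longrightarrow{\cal M}.$$
Filtering by the degree in $\Lambda_w$, we see that these also induce isomorphisms in $\db$-cohomology, hence on all pages $E_r$ with $r\geq1$. \hfill$\Box$

\vspace{2ex}

Let $e_j$ and $f_j$ be the contractions of $\Lambda_w$ dual to $w_j$ and $\bar w_j$. They anticommute and generate an exterior algebra ${\cal E}$. Let $w_{top}$ be the product of all the $w_j$ and $\bar w_j$. Define
$$\Phi:H\otimes{\cal E}\longrightarrow{\cal M},\qquad\Phi(u\otimes M):=u\wedge M(w_{top}).$$
If the monomial $M$ has $p$ factors $e_j$ and $q$ factors $f_j$, then $M(w_{top})$ has bidegree $(n-2-p,\,n-2-q)$. By (\ref{eqn:T}),
\begin{equation}\label{eqn:delta}
d\,\Phi(\xi)=-\theta\wedge\Phi(\delta\xi),\qquad\mbox{where}\quad\delta(u\otimes M):=\sum_{j\in J}\big(a_ju\otimes e_jM+b_ju\otimes f_jM\big).
\end{equation}

From now on we omit the tensor signs, and elements of ${\cal E}$ act on $H\otimes{\cal E}$ by left multiplication on the second factor. Let $\delta'$ be the part of $\delta$ coming from the indices $j\neq\infty$, and put
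$$t_\nu:=\nu\,e_\infty+\bar\nu\,f_\infty\qquad\mbox{for }\nu\in\C.$$
If $u$ is a basis vector with $a_\infty u=\nu u$, then $\delta=t_\nu+\delta'$ on $u\otimes{\cal E}$. Moreover, $t_\nu^2=0$ and $\delta't_\nu=-t_\nu\delta'$.

For $0\leq j\leq\ell$, we will use the monomials
$$M_j:=f_1\cdots f_j\,e_{j+1}\cdots e_\ell,\qquad N_j:=e_1\cdots e_j\,f_{j+1}\cdots f_\ell.$$
For $1\leq j\leq\ell$, we also put $L_j:=e_1\cdots e_{j-1}\,f_{j+1}\cdots f_\ell$. Empty products are equal to $1$. For $1\leq j\leq\ell$, we have
\begin{equation}\label{eqn:signs}
f_jM_{j-1}+e_jM_j=0,\qquad e_jL_j=(-1)^{j-1}N_j,\qquad f_jL_j=(-1)^{j-1}N_{j-1}.
\end{equation}

\subsection{Two dual chains}

\begin{Lem}\label{Lem:gamma} Put
$$\xi_1:=\bar x\,M_0+\sum_{j=0}^\ell y_j\,M_j,\qquad\xi_2:=\Big(\frac v\lambda+\frac{v'}{\bar\lambda}\Big)f_0M_\ell+\mu\,m\,e_0M_\ell.$$
Then $\gamma:=\Phi(t_1\xi_1+\xi_2)$ has degree $n$ and lies in $F^1$, and $d\gamma$ has bidegree $(n,\,1)$.
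\end{Lem}

\noindent{\it Proof.} The element $t_1\xi_1+\xi_2$ has degree $n-3$ in ${\cal E}$. This gives the first two assertions.

By (\ref{eqn:aj}) and (\ref{eqn:signs}), each index $1\leq j\leq\ell$ contributes $z_j\,(e_jM_j+f_jM_{j-1})=0$ to $\delta'\xi_1$. For the index $0$, the first operator in (\ref{eqn:a0}) annihilates $y_0+\bar x$. What remains is
$$\delta'\xi_1=(v+v')\,f_0M_\ell+\mu\,m\,e_0M_\ell.$$
Among the $a_j,b_j$ with $j\neq\infty$, the only non-zero values on $v,v',m$ are $a_0v=a_0v'=y_\ell$ and $b_0m=\bar\mu\,y_\ell$. Hence
$$\delta'\xi_2=\Big(\frac1\lambda+\frac1{\bar\lambda}-|\mu|^2\Big)\,y_\ell\,e_0f_0M_\ell=0.$$
The operator $a_\infty$ is the identity on $\bar x$, on $m$ and on the $y_j$. Therefore
\begin{align*}
\delta(t_1\xi_1+\xi_2)&=-t_1\delta'\xi_1+\Big(\frac v\lambda\,t_\lambda+\frac{v'}{\bar\lambda}\,t_{\bar\lambda}\Big)f_0M_\ell+\mu\,m\,t_1e_0M_\ell\\
&=\Big(\big(\bar\lambda/\lambda-1\big)\,v+\big(\lambda/\bar\lambda-1\big)\,v'\Big)\,f_\infty f_0f_1\cdots f_\ell.
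\end{align*}
By (\ref{eqn:delta}), $d\gamma$ has bidegree $(2,\,1)+(n-2,\,0)=(n,\,1)$. \hfill$\Box$

\begin{Lem}\label{Lem:beta} Put
$$\xi_3:=\bar z_0\,f_0N_0-\sum_{j=1}^\ell\bar z_j\,e_0f_0L_j+(-1)^\ell\,\bar v\,e_0N_\ell.$$
Then $\beta:=\Phi(t_\lambda\xi_3+\lambda\,\delta'\xi_3)$ has degree $n-1$, and
$$d\beta=\pm(\lambda-\bar\lambda)\,\theta\wedge x\wedge w_1\wedge\dots\wedge w_\ell\wedge w_\infty.$$
In particular, $d\beta$ has bidegree $(n-1,\,1)$.
\end{Lem}

\noindent{\it Proof.} The element $t_\lambda\xi_3+\lambda\,\delta'\xi_3$ has degree $n-2$ in ${\cal E}$, so $\beta$ has degree $n-1$. By (\ref{eqn:a0}), (\ref{eqn:aj}) and (\ref{eqn:signs}), we have
\begin{align*}
\delta'(\bar z_0\,f_0N_0)&=(\bar y_0+x)\,e_0f_0N_0,\\
\delta'\Big(\sum_{j=1}^\ell\bar z_j\,e_0f_0L_j\Big)&=e_0f_0\sum_{j=1}^\ell(-1)^{j-1}\big(\bar y_jN_j+\bar y_{j-1}N_{j-1}\big)=e_0f_0\big(\bar y_0N_0-(-1)^\ell\,\bar y_\ell N_\ell\big),\\
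\delta'(\bar v\,e_0N_\ell)&=-\bar y_\ell\,e_0f_0N_\ell.
\end{align*}
Hence $\delta'\xi_3=x\,e_0f_0N_0$. Since $a_jx=b_jx=0$ for $1\leq j\leq\ell$, we also get $\delta'\delta'\xi_3=0$.

The operator $a_\infty$ acts by $\lambda$ on $\bar v$ and on the $\bar z_j$, and by $1$ on $x$. So
$$\delta(t_\lambda\xi_3+\lambda\,\delta'\xi_3)=(\lambda t_1-t_\lambda)\,\delta'\xi_3=(\lambda-\bar\lambda)\,x\,f_\infty e_0f_0f_1\cdots f_\ell.$$
The formula for $d\beta$ follows from (\ref{eqn:delta}). \hfill$\Box$

\vspace{2ex}

\noindent{\bf Proof of Theorem \ref{The:main2}.} By Lemmas \ref{Lem:SKT} and \ref{Lem:model}, it suffices to prove that $d_{n-1}^{0,\,n-1}\neq0$ for ${\cal M}$. Define $\int_{\cal M}$ by taking the coefficient of $w_{top}$ and integrating it over $S$. This functional vanishes on $d{\cal M}$, because $d$ lowers the degree in $\Lambda_w$.

By Lemma \ref{Lem:beta}, $\beta$ defines a class in $E_{n-1}^{0,\,n-1}({\cal M})$. Suppose that $d_{n-1}[\beta]=0$. Then $d\beta=\eta+d\beta'$ with $\eta\in F^n$ and $\beta'\in F^1$. Since $\gamma\in F^1$, $d\gamma\in F^n$ and $F^{n+1}=0$, we get
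$$\int_{\cal M}d\beta\wedge\gamma=\int_{\cal M}\eta\wedge\gamma\pm\int_{\cal M}\beta'\wedge d\gamma=0.$$

On the other hand, by Lemma \ref{Lem:beta}, the only monomial of $t_1\xi_1+\xi_2$ that contributes to this integral is $e_\infty e_1\cdots e_\ell=e_\infty M_0$. Its coefficient is $y_0+\bar x$. Hence
$$\int_{\cal M}d\beta\wedge\gamma=\pm(\lambda-\bar\lambda)\int_S\theta\wedge x\wedge\bar x\neq0.$$
This is a contradiction. \hfill$\Box$

\vspace{2ex}

\noindent{\bf Proof of Corollary \ref{Cor:pages}.} Degeneration at $E_1$ for $n\leq2$ is classical [BHPV04, Chapter IV]. For $n=3$, Theorem \ref{The:main1} gives $N(3)\leq2$. The Calabi--Eckmann manifold $S^3\times S^3$ is SKT and has $h^{0,\,1}=1$ and $b_1=0$, so $N(3)=2$. For $n\geq4$, we combine Theorem \ref{The:main2} with Lemma \ref{Lem:reduction}. \hfill$\Box$

\section{The torsion condition}\label{section:torsion}

In this section, we prove Theorem \ref{The:main3}. Let $L=\omega\wedge\cdot$, let $\Lambda$ be its adjoint, and let $\Delta$ and $\Delta''$ be the $d$- and $\db$-Laplacians. We use Demailly's Hermitian commutation relations [Dem97, VII, $\S1$]:
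$$[\db^\star,\,L]=i\,(\partial+\tau),\qquad[\Lambda,\,\db]=-i\,(\partial^\star+\tau^\star).$$

\noindent{\bf Proof of $(i)$.} Let $u\in\ker\Delta''$ have degree $k\in\{1,\dots,n\}$. Condition (\ref{eqn:torsion}) gives $\tau u=0$ and $\tau^\star u=0$. The commutation relations therefore reduce to
$$i\,\partial u=\db^\star(Lu),\qquad i\,\partial^\star u=\db(\Lambda u).$$
Now $\partial u$ is $\db$-closed and $\partial^\star u$ is $\db^\star$-closed. Since $\ker\db\perp\mbox{Im}\,\db^\star$ and $\ker\db^\star\perp\mbox{Im}\,\db$, both forms vanish. Thus $\ker\Delta''\subset\ker\Delta$ in degrees $1,\dots,n$.

This inclusion is obvious in degree $0$. It extends to the degrees above $n$ because $u\mapsto\star\bar u$ preserves both kernels. The Fr\"olicher inequality $b_k\leq\sum_{p+q=k}h^{p,\,q}$ then forces $\ker\Delta''=\ker\Delta$ in every degree.

Hence $E_1=E_\infty$. Moreover, the space $\ker\Delta$, which is stable under conjugation, is the direct sum of its pure-type parts. So the Hodge filtration induces a pure Hodge structure of weight $k$ on each $H^k(X,\,\C)$. By [DGMS75, 5.21], these two properties imply the $\partial\db$-lemma. \hfill$\Box$

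\vspace{2ex}

\noindent{\bf Proof of $(ii)$.} We use a twisted quotient of $SL_2(\C)$ of the kind considered by Ghys [Ghy95]. Every finite group acts freely by isometries on some closed hyperbolic rational homology $3$-sphere $M$ (see [CL00], [BP16]). Such an action preserves the orientation, by the Lefschetz formula. We apply this to the quaternion group $Q_8\subset SU(2)$, and lift the holonomy of $M/Q_8$ to $SL_2(\C)$ [Cul86]. This gives a torsion-free cocompact lattice $\Gamma\subset SL_2(\C)$ and a surjection $\varrho:\Gamma\to Q_8$ whose kernel $\Gamma'$ satisfies $H^1(\Gamma',\,\C)=0$.

Let $X':=\Gamma'\backslash SL_2(\C)$. By Akhiezer's theorem [Akh97], $H^1(X',\,\Oc)\simeq H^1(\Gamma',\,\C)=0$. Serre duality then gives $H^2(X',\,\Oc)=0$. The left-invariant forms trivialise $\Omega^1_{X'}$, so
$$H^{p,\,q}_{\db}(X')=\Lambda^p\mathfrak{sl}_2(\C)^\star\otimes H^q(X',\,\Oc).$$

The group $\Gamma/\Gamma'=Q_8$ acts holomorphically on $X'$ by $g\mapsto\gamma\,g\,\varrho(\gamma)^{-1}$. This action is free, since it covers the free action on $M=X'/SU(2)$. On $\Lambda^p\mathfrak{sl}_2(\C)^\star$ it is induced by the adjoint representation, which has no non-zero $Q_8$-invariants for $p=1,2$. On $H^0(X',\,\Oc)$ it is trivial, and so it is on $H^3(X',\,\Oc)$, which is dual to $\Lambda^3\mathfrak{sl}_2(\C)^\star$.

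Hence the threefold $X:=X'/Q_8$ has $H^{p,\,q}_{\db}(X)=0$ unless $p,q\in\{0,\,3\}$. It is not K\"ahler, because $h^{1,\,1}=0$. For any Hermitian metric on $X$, the $\Delta''$-harmonic forms of degrees $1,2,3$ are sums of forms of types $(3,\,0)$ and $(0,\,3)$. For bidegree reasons, such forms are annihilated by $L$, $\Lambda$, $\partial\omega\wedge\cdot$ and $(\partial\omega\wedge\cdot)^\star$. They are therefore annihilated by $\tau$ and $\tau^\star$, and (\ref{eqn:torsion}) holds. \hfill$\Box$

\vspace{3ex}

\noindent{\bf References.}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[Akh97]\, D. Akhiezer --- {\it Group Actions on the Dolbeault Cohomology of Homogeneous Manifolds} --- Math. Z. {\bf 226} (1997), 607--621.

[BHPV04]\, W. Barth, K. Hulek, C. Peters, A. Van de Ven --- {\it Compact Complex Surfaces} --- 2nd edition, Springer (2004).

[BP16]\, A. Bartel, A. Page --- {\it Group Representations in the Homology of 3-Manifolds} --- arXiv:1605.04866.

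[BR14]\, L. Bigalke, S. Rollenske --- {\it Erratum to: The Fr\"olicher Spectral Sequence Can Be Arbitrarily Non-Degenerate} --- Math. Ann. {\bf 358} (2014); arXiv:0709.0481.

[Cav20]\, G. R. Cavalcanti --- {\it Hodge Theory of SKT Manifolds} --- Adv. Math. {\bf 374} (2020); arXiv:1203.0493.

[CL00]\, D. Cooper, D. D. Long --- {\it Free Actions of Finite Groups on Rational Homology 3-Spheres} --- Topology Appl. {\bf 101} (2000), 143--148.

[COUV16]\, M. Ceballos, A. Otal, L. Ugarte, R. Villacampa --- {\it Invariant Complex Structures on 6-Nilmanifolds: Classification, Fr\"olicher Spectral Sequence and Special Hermitian Metrics} --- J. Geom. Anal. {\bf 26} (2016).

[Cul86]\, M. Culler --- {\it Lifting Representations to Covering Groups} --- Adv. Math. {\bf 59} (1986).

[Dem97]\, J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, Institut Fourier, Grenoble.

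[DGMS75]\, P. Deligne, P. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975), 245--274.

[Ghy95]\, \'E. Ghys --- {\it D\'eformations des structures complexes sur les espaces homog\`enes de $SL(2,\C)$} --- J. Reine Angew. Math. {\bf 468} (1995).

[KS23]\, H. Kasuya, J. Stelzig --- {\it Complex Non-K\"ahler Manifolds That Are Cohomologically Close to, or Far from, Being K\"ahler} --- arXiv:2303.03641.

[LUV22]\, A. Latorre, L. Ugarte, R. Villacampa --- {\it Fr\"olicher Spectral Sequence of Compact Complex Manifolds with Special Hermitian Metrics} --- arXiv:2207.14669.

[Mil20]\, A. Milivojevi\'c --- {\it Another Proof of the Persistence of Serre Symmetry in the Fr\"olicher Spectral Sequence} --- Complex Manifolds {\bf 7} (2020).

[Pop16]\, D. Popovici --- {\it Degeneration at $E_2$ of Certain Spectral Sequences} --- Internat. J. Math. {\bf 27} (2016); arXiv:1601.04781.

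[Pop17]\, D. Popovici --- {\it Adiabatic Limit and the Fr\"olicher Spectral Sequence} --- arXiv:1709.04332.

[PSU21]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-Page Bott--Chern and Aeppli Cohomologies and Applications} --- J. Reine Angew. Math. {\bf 777} (2021).

[PU26]\, D. Popovici, L. Ugarte --- {\it Higher-Page Jacobian and Albanese Tori} --- arXiv:2610.02109.

[Ste22]\, J. Stelzig --- {\it On Linear Combinations of Cohomological Invariants of Compact Complex Manifolds} --- arXiv:2103.08419.

[Tan94]\, D. Tanr\'e --- {\it Mod\`ele de Dolbeault et fibr\'e holomorphe} --- J. Pure Appl. Algebra {\bf 91} (1994).

}

\end{document}
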